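\documentclass[preprint,prd]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{result}{Result}

\begin{document}

\title{Time-dependent holographic entanglement entropy \\ beyond metric perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the holographic entanglement entropy of an arbitrary region in spherically symmetric, time-dependent deformations of $AdS_{d+1}$, $d\ge3$, of any amplitude. If the scalar potential admits a superpotential, the entropy never exceeds its value for the AdS-Schwarzschild black hole of the same mass. Given a maximal or polar slice, it never falls below the vacuum value for free scalars with $m^2\ge-(d-2)^2/4$. This threshold lies above the Breitenlohner-Freedman bound, and we show that it is sharp. Between the two, the deficit is at most proportional to the mass times the area of the entangling surface. It follows that the divergent terms are state-independent at finite amplitude. We also obtain a sharp bound on the entanglement temperature for regions of any size.
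\end{abstract}

\maketitle

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena}, the entanglement of a strongly coupled field theory is encoded in the geometry of a higher-dimensional spacetime. The holographic entanglement entropy (HEE) of a boundary region is the area of an extremal bulk surface divided by $4G$ \cite{RT,HRT}. Since the prescription needs only the metric, it allows one to ask general questions about states far from equilibrium. A basic one is how much the entropy of a region can differ from its vacuum value when only the energy of the state is known.

Close to the vacuum the answer is given by the first law of entanglement \cite{Bhattacharya,Blanco}. Kim and Lee \cite{KimLee} studied it for cap-like regions in spherically symmetric deformations of global AdS, including the time-periodic AdS-scalar solutions of \cite{Maliborski,Kim}. Working to first order in the deformation, they found that only the finite part of HEE changes, and that the entanglement temperature of a small cap is inversely proportional to its size. The present work keeps the spherical symmetry of the background, and removes the restrictions on the amplitude, on the size of the region and on its shape.

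Some non-perturbative results are already available. Milekhin and Sukhov \cite{Milekhin} showed that a static spacetime obeying the weak energy condition has less entropy than the black hole of the same mass. Folkestad and Dhumuntarao \cite{FD} showed that the entropy of a strip is at least its vacuum value in time-dependent, planar symmetric spacetimes obeying the dominant energy condition. Both energy conditions exclude scalars with $m^2<0$, which are dual to relevant operators and are common in supergravity. For such fields Gentle and Rangamani \cite{Gentle} found that static solitons have less entropy than the vacuum in the alternative quantization, and more in the standard one. We will see that the standard quantization does not guarantee a positive sign once general states are allowed.

Our results are simplest to state for free scalars with $m^2\ge-d^2/4$ and standard boundary conditions, together with any other matter obeying the dominant energy condition. We set the AdS radius to one. Let $M$ be the mass parameter, $A$ any boundary region, and $\Delta S_A$ its entropy with the vacuum value subtracted. Then at all times
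\be
-\frac{5d-6}{(d-2)^2}\,\frac{M|\partial A|}{4G}\;\le\;\Delta S_A(t)\;\le\;\Delta S_A^{\rm Sch}(M),
\label{main}
\ee
where the right-hand side refers to the AdS-Schwarzschild black hole. The left-hand side can be replaced by zero for all states if and only if every scalar satisfies
\be
m^2\ge-\frac{(d-2)^2}{4},\qquad\text{i.e.}\qquad \Delta\ge\frac d2+\sqrt{d-1}.
\label{threshold}
\ee
The lower bounds assume that the spacetime has a maximal or a polar slice at time $t$. This is automatic in the metric ansatz of \cite{KimLee}. The upper bound needs no special slice.

In Sec.~II we fix the notation and derive the bounds, the main ones for interacting potentials as well. In Sec.~III we apply them to black holes, to scalar shells, which show that \eqref{threshold} is sharp, and to time-periodic backgrounds. Sec.~IV deals with the entanglement temperature, and Sec.~V contains some comments.

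\section{HEE with finite deformations}

\subsection{HEE in pure AdS}

Throughout, $d\ge3$ and $n:=d-2$. A constant-time slice of pure AdS or of the AdS-Schwarzschild exterior has the metric
\be
g_M=\frac{dr^2}{f_M}+r^2d\Omega_{d-1}^2,\qquad f_M=1+r^2-\frac{M}{r^n},
\label{gM}
\ee
with $M=0$ for pure AdS. The coordinate $x$ of \cite{KimLee} is given by $r=\tan x$. For $M>0$ the horizon radius satisfies $M=r_+^d+r_+^n$, so that
\be
f_M=r^2\chi+1-\Big(\frac{r_+}{r}\Big)^n,\qquad \chi:=1-\Big(\frac{r_+}{r}\Big)^d .
\label{fM}
\ee

Let $A\subset S^{d-1}$ be a region with smooth boundary. It need not be connected. We write $|A|$ and $|\partial A|$ for its volume and boundary area on the unit sphere. We place $A$ on the cutoff sphere $r=R$, and let $\cA^0_R$ be the least area in pure AdS of a surface in $r\le R$ that ends on $\partial A$. Surfaces are understood as Lipschitz chains, with area counted with multiplicity. Likewise $\cA^M_R$ is the infimum of the $g_M$-area over surfaces in $r_+<r\le R$ which end on $\partial A$ and are homologous to $A$. This is the Ryu-Takayanagi area of the eternal black hole, including the branch with a component on the horizon \cite{plateaux}.

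The radial cylinder $\partial A\times[r_1,r_2]$ in pure AdS has area $|\partial A|\,[\alpha(r_2)-\alpha(r_1)]$, where
\be
\alpha(r)=\int_0^r\frac{r^n\,dr}{\sqrt{1+r^2}} .
\label{alpha}
\ee
Note that $\alpha'(r)$ is increasing and $\alpha'(r)\le r^{n-1}$.

For a cap $\theta<\theta_0\le\pi/2$ the vacuum minimizer is totally geodesic. As $R\to\infty$ it becomes the surface $\sin x\cos\theta=\cos\theta_0$ \cite{Bakas,KimLee}, whose tip is at $r_0=\cot\theta_0$. Let $s$ be the distance from the center of AdS and $\sigma$ the distance from the tip. On the surface $r=\sinh s$ and $\cosh\sigma=\sin\theta_0\cosh s$, which gives
\be
\frac{ds}{d\sigma}=q:=\sqrt{1-\frac{r_0^2}{r^2}},\qquad d\,\text{Area}=|\partial A|\,r^nq^{n-1}ds .
\ee
Suppose that we replace $f_0$ in the metric by a positive function $f=f_0-\mu(r)/r^n$ and keep the surface fixed. The area element is multiplied by $[1+(f_0/f-1)q^2]^{1/2}$. Since $\sqrt{1+z}\le1+z/2$ for either sign of $z$, the area changes by
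\be
\delta\text{Area}\le\frac{|\partial A|}{2}\int_{r_0}^\infty\frac{\mu\,q^{d-1}}{f\sqrt{f_0}}\,dr ,
\label{cap}
\ee
with equality at first order in $\mu$.

\subsection{Spherically symmetric deformations and HEE}

We consider Einstein gravity with scalars $\phi=(\phi^1,\dots,\phi^N)$ and possibly other matter,
\be
G_{\mu\nu}-\frac{d(d-1)}2g_{\mu\nu}=(d-1)\cT_{\mu\nu},\qquad
\cT_{\mu\nu}=\partial_\mu\phi\cdot\partial_\nu\phi-\frac12g_{\mu\nu}\big(|\partial\phi|^2+U(\phi)\big)+\tau_{\mu\nu}.
\label{einstein}
\ee
The potential is smooth with $U(0)=0$. A free field has $U=m^2\phi^2$ and $m^2=\Delta(\Delta-d)$. The tensor $\tau_{\mu\nu}$ describes the other matter and is assumed to obey the dominant energy condition. The bounds will not use the matter equations of motion.

Two conditions on the potential will appear. The first is the existence of a $C^2$ superpotential $W$,
\be
U\ge|\nabla W|^2-d\,(W^2-1),\qquad W(0)=1 ,
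\label{condI}
\ee
which is the familiar sufficient condition for positive energy \cite{Boucher,Townsend}. It holds with $W=1+d|\phi|^2/4$ whenever $U\ge-d^2|\phi|^2/4$, and so for all free fields allowed by the Breitenlohner-Freedman (BF) bound \cite{BF}. The second is the existence of a $C^2$ function $w$ with
\be
U\ge|\nabla w|^2-2n\,w,\qquad w\ge0,\qquad w(0)=0 .
\label{condII}
\ee
It holds with $w=n|\phi|^2/4$ whenever $U\ge-n^2|\phi|^2/4$, and it implies \eqref{condI} with $W=1+w$.

All fields are smooth and spherically symmetric. We write
\be
ds^2=h_{ab}\,dx^adx^b+r^2d\Omega_{d-1}^2,\qquad f:=h^{ab}\partial_ar\,\partial_br=1+r^2-\frac{\mu}{r^n},
\ee
where $\mu$ is the Misner-Sharp mass \cite{MisnerSharp,Hayward}. The spacetime has either a regular center or a second AdS boundary, and it may contain trapped regions. We approach the boundary at time $t$ along a radial spacelike curve $\Gamma$, on which $r$ increases to infinity. We impose the normalizable fall-off for $\Delta\ge d/2$, namely that $\mu$ and $r^d|\phi|^2$ stay bounded on $\Gamma$. The mass parameter is
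\be
M=\lim_{r\to\infty}\big[\mu+r^dE(\phi)\big],\qquad E:=\max(W^2-1,0),
\label{mass}
\ee
and we assume that this limit exists and is positive. The second term drops out for $\Delta>d/2$. For $\Delta=d/2$ it is the scalar contribution $\frac d2r^d|\phi|^2$ needed to make the mass conserved \cite{Henneaux}.

We compute HEE with the maximin prescription \cite{Wall}, using a codimension-two cutoff \cite{MWW,GMW}. Let $C_R$ be the sphere of radius $R$ on $\Gamma$, and place $A$ on it. Then
\be
\cA_R=\sup_\Sigma\;\inf_{\gamma\subset\Sigma}\text{Area}(\gamma).
\label{maximin}
\ee
Here $\Sigma$ runs over the compact spacelike Cauchy slices of the domain inside $C_R$, with a similar cutoff at the second boundary if there is one. The surface $\gamma$ ends on $\partial A$ and is homologous to $A$. Neither $\Sigma$ nor $\gamma$ is assumed to be symmetric. Our matter obeys the null energy condition, under which maximin agrees with the extremal surface prescription \cite{Wall}. We define
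\be
\Delta S_A=\lim_{R\to\infty}\frac{\cA_R-\cA^0_R}{4G},\qquad
\Delta S_A^{\rm Sch}(M)=\limsup_{R\to\infty}\frac{\cA^M_R-\cA^0_R}{4G}.
\ee
All estimates will be made at finite $R$, so they hold for every limit point of the first expression.

We need the variation of $\mu$ along a radial spacelike curve. The Einstein equation gives \cite{Hayward}
\be
\partial_a\mu=2r^{d-1}\big(\cT_{ab}-h_{ab}h^{ce}\cT_{ce}\big)\nabla^br .
\ee
Where $f>0$, choose an orthonormal frame $e_0,e_1$ with $\nabla r=\sqrt f\,e_1$. The curve can then be parametrized by $r$, with tangent $(e_1+\beta e_0)/\sqrt f$ and $|\beta|<1$. Denoting $d/dr$ along it by a prime and setting $\phi_a=e_a(\phi)$, we have
\be
\mu'=2r^{d-1}(\cT_{00}+\beta\cT_{01})
=r^{d-1}\Big[|\phi_1+\beta\phi_0|^2+(1-\beta^2)|\phi_0|^2+U+2(\tau_{00}+\beta\tau_{01})\Big].
\ee
Since $\phi_1+\beta\phi_0=\sqrt f\,\phi'$ and $\tau_{00}\ge|\tau_{01}|$, it follows that
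\be
\mu'\ge r^{d-1}\big(f|\phi'|^2+U\big).
\label{dmu}
\ee

\subsection{Comparison with the black hole}

Let us assume \eqref{condI}. Take any piecewise smooth radial spacelike curve which comes in from infinity along $\Gamma$ and continues inward. We claim that $r$ decreases along it, and that
\be
f\ge f_M
\label{ext}
\ee
until $r$ reaches the horizon radius $r_+$ of the black hole of mass $M$.

When $U$ is negative $\mu$ need not be monotonic, so we modify it. Fix $\bar M>M$, let $\bar r_+$ and $\bar\chi$ be the quantities in \eqref{fM} for this mass, and define
\be
\cM=\mu+(r^d-\bar r_+^d)\,E(\phi).
\ee
It tends to $M$ at infinity. Let $I$ be the largest outer segment of the curve on which $r>\bar r_+$ and $\cM<\bar M$. On $I$,
\be
f=f_{\bar M}+\frac{\bar M-\mu}{r^n}>f_{\bar M}+r^2\bar\chi E\ge r^2\bar\chi\,(1+E)>0 .
\label{fI}
\ee
Hence $\nabla r$ is spacelike on $I$, it points outward by continuity, and \eqref{dmu} applies. Where $W^2>1$, we use \eqref{dmu} and \eqref{condI} to obtain
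\begin{align}
\cM'&\ge r^{d-1}\Big[f|\phi'|^2+|\nabla W|^2+2r\bar\chi W\,\nabla W\cdot\phi'\Big]\nonumber\\
&=r^{d-1}\Big[\big|\nabla W+r\bar\chi W\phi'\big|^2+\big(f-r^2\bar\chi^2W^2\big)|\phi'|^2\Big].
\end{align}
This is non-negative by \eqref{fI}, because $0<\bar\chi<1$. Where $W^2\le1$, condition \eqref{condI} gives $U\ge0$, and $\cM'=\mu'\ge0$ almost everywhere. Therefore $\cM\le M$ on $I$. In particular $\cM$ cannot reach $\bar M$, so $I$ extends down to $r=\bar r_+$ or to the end of the curve, and $\mu\le M$ on it. Letting $\bar M\to M$ proves \eqref{ext}.

At quadratic order in $\phi$ this argument reduces to a Hardy inequality of the kind used in \cite{HS}. The consequence that $f>0$ for $r>r_+$ is a Penrose inequality, and we claim no novelty for it. It was proved under the dominant energy condition in \cite{Folkestad}, and under \eqref{condI} in four dimensions in \cite{EN}. What we need is the pointwise statement \eqref{ext} on every radial curve, since it controls slices with no symmetry.

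Let $\Sigma$ be any slice in \eqref{maximin}. It is spacelike, so it is transverse to the timelike two-surfaces of fixed angle $\Omega$, and it meets them in radial spacelike curves. Follow these curves inward from $C_R$. By \eqref{ext}, $r$ decreases at a rate of at least $\sqrt{f_M}$ per unit length. Such a curve cannot end on a second cutoff sphere, because $r$ increases as that sphere is approached. Since $\Sigma$ is compact, each curve reaches every radius in $(r_+,R]$. We thus have a smooth embedding
\be
\Psi:(r_+,R]\times S^{d-1}\to\Sigma
\ee
which preserves $r$ and $\Omega$. For a vector $V$ tangent to its image, with angular part $V_\Omega$,
\be
g(V,V)=-(V\cdot e_0)^2+\frac{dr(V)^2}{f}+r^2|V_\Omega|^2\le\frac{dr(V)^2}{f_M}+r^2|V_\Omega|^2 .
\ee
In other words $\Psi^*g\le g_M$. Every surface allowed in the definition of $\cA_R^M$ is therefore mapped to a surface in $\Sigma$ which is homologous to $A$ and has no larger area. Taking the supremum over $\Sigma$, we arrive at the following.

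\begin{result}
If the potential satisfies \eqref{condI}, then for every region, every time and every sufficiently large cutoff, $\cA_R\le\cA^M_R$. In particular
\be
\Delta S_A\le\Delta S^{\rm Sch}_A(M).
\label{upper}
\ee
\end{result}

The eternal black hole saturates this bound. Using its minimal surface as a trial surface is the idea of \cite{Milekhin}. The new steps are the extension to time-dependent spacetimes, through the non-symmetric slices of \eqref{maximin}, and to negative potentials.

\subsection{Comparison with the vacuum}

For a lower bound on \eqref{maximin} one slice is enough. We call a spherically symmetric Cauchy slice $\Sigma_0$ \emph{admissible} if its extrinsic curvature satisfies $K_{ij}K^{ij}\ge(K^i{}_i)^2$. Maximal slices, with $K^i{}_i=0$, are admissible. So are polar slices, on which the angular components of $K_{ij}$ vanish. We assume that there is an admissible slice ending at the boundary time $t$, and take $\Gamma$ to lie in it.

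Write its metric as $ds^2+r(s)^2d\Omega_{d-1}^2$, with $s$ increasing toward $C_R$, which is at $s=s_R$. Let $s_0$ be the center or, in the two-sided case, a point where $r$ takes its minimum. A subscript $s$ denotes a derivative.

We first describe a way to compare areas. Suppose that $\tilde r(s)$ is continuous, non-decreasing, locally Lipschitz where it is positive, and that
\be
0\le\tilde r\le r,\qquad \frac{d}{ds}\alpha(\tilde r)\le r^n .
\label{contract}
\ee
Consider the map $(s,\Omega)\mapsto(\tilde r(s),\Omega)$ from $\Sigma_0$ to the slice of pure AdS. It stretches the $d-1$ angular directions by $\lambda=\tilde r/r$ and the radial direction by $\lambda_1=\tilde r_s/\sqrt{1+\tilde r^2}$. It therefore multiplies the area of any hypersurface element by at most $\max(\lambda^{d-1},\lambda_1\lambda^n)$. By \eqref{contract} this is at most one. If the map is not Lipschitz at $\tilde r=0$, we use $\max(\tilde r-\delta,0)$, which also obeys \eqref{contract}, and let $\delta\to0$ at the end.

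The image of a surface $\gamma$ ending on $\partial A$ ends at radius $\tilde r(s_R)$. Adding the cylinder $\partial A\times[\tilde r(s_R),R]$ makes it a competitor for $\cA_R^0$. Hence
\be
\cA_R\ge\cA^0_R-|\partial A|\,\big[\alpha(R)-\alpha(\tilde r(s_R))\big].
\label{compare}
\ee
The map is allowed to stretch radial distances. This is essential, because $\mu$ can be negative when $m^2<0$.

To construct $\tilde r$ we use the Hamiltonian constraint. On an admissible slice it bounds the scalar curvature from below,
\be
-2(d-1)\frac{r_{ss}}r+(d-1)\,n\,\frac{1-r_s^2}{r^2}\ge-d(d-1)+(d-1)\big(|\phi_s|^2+U\big).
\ee
Introduce $p=r_s/r$, and let $k=\sqrt{1+r^{-2}}$ be the value of $p$ in pure AdS. Then
\be
p_s\le1-k^2+\frac d2(k^2-p^2)-\frac12\big(|\phi_s|^2+U\big),\qquad k_s=-\frac{(k^2-1)\,p}{k}.
\label{ham}
\ee
The difference $v=k-p$ therefore obeys
\be
v_s\ge-\Big[(d-1)k+\frac1k\Big]v+\frac d2v^2+\frac12\big(|\phi_s|^2+U\big).
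\ee

Now assume \eqref{condII} and set $u=v+w(\phi)$. We have
\be
\frac12\big(|\phi_s|^2+U\big)+\nabla w\cdot\phi_s\ge\frac12|\phi_s+\nabla w|^2-nw\ge-n(u-v),
\ee
so the scalar field drops out of the inequality for $u$:
\be
u_s\ge-b\,v-n\,u,\qquad b(r):=(d-1)k+\frac1k-n .
\label{du}
\ee
Both $k$ and $b$ are decreasing functions of $r$, with $k>1$ and $b>2$.

Let us check that $u\ge0$ for $s>s_0$. At a regular center $r=s+O(s^3)$, so $v\to0$ and $u\to w\ge0$. At a minimum of $r$ we have $u=k+w>0$. Wherever $u<0$ we also have $v\le u<0$, and \eqref{du} gives $u_s>0$. Thus $u$ cannot become negative.

We can now define $\hat r(s)$ by
\be
\int_{\hat r(s)}^{r(s)}b(\varrho)\,\frac{d\varrho}{\varrho}=u(s).
\label{rhat}
\ee
Since $b>2$ and $u\ge0$, there is a unique solution, and $0<\hat r\le r$. Write $\hat b=b(\hat r)$ and $\hat k=k(\hat r)$. Differentiating \eqref{rhat} and using $p=k-v$ and \eqref{du}, we find that $v$ cancels:
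\be
\hat b\,\frac{\hat r_s}{\hat r}=b\,p-u_s\le b\,k+n\,u .
\ee
The monotonicity of $b$ and $k$ gives $bk\le\hat b\hat k$ and $u\le\hat b\log(r/\hat r)$. Therefore
\be
bk+nu\le\hat b\hat k\Big[1+n\log\frac r{\hat r}\Big]\le\hat b\hat k\Big(\frac r{\hat r}\Big)^n ,
\ee
and we conclude that
\be
\frac d{ds}\alpha(\hat r)=\frac{\hat r^n}{\hat k}\,\frac{\hat r_s}{\hat r}\le r^n .
\ee

The function $\hat r$ satisfies \eqref{contract}, but it need not be monotonic. For $s>s_0$ we take $\tilde r(s)$ to be the minimum of $\hat r$ on $[s,s_R]$. At almost every point either $\tilde r_s=0$, or $\tilde r=\hat r$ and $\tilde r_s=\hat r_s$. So $\tilde r$ is non-decreasing and still satisfies \eqref{contract}. In the two-sided case we continue it as a constant to $s\le s_0$, which is allowed because $r\ge r(s_0)$ there.

At the cutoff $\tilde r=\hat r$, and $\alpha(R)-\alpha(\hat r)\le R^n\log(R/\hat r)\le R^nu/2$. Then \eqref{compare} becomes
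\be
\cA_R\ge\cA_R^0-\frac12|\partial A|\,R^n\,u(s_R).
\ee
Finally, $r_s^2\ge f$ on any slice, so $u\le k-\sqrt f/r+w$ at large $r$. This is $O(r^{-d})$ by our fall-off conditions, and the error term is $O(R^{-2})$.

\begin{result}
If the potential satisfies \eqref{condII} and there is an admissible slice at time $t$, then for every region
\be
\Delta S_A(t)\ge0 .
\label{lower}
\ee
This includes free scalars with $m^2\ge-(d-2)^2/4$.
\end{result}

Only the weak energy condition on $\tau_{\mu\nu}$ was used here. The derivations of Results 1 and 2 are also unchanged if the scalars take values in a curved Riemannian field space.

\subsection{Scalars below the threshold}

We now assume only $U\ge-d^2|\phi|^2/4$, again with an admissible slice. Let $r_1=(3M)^{1/n}$, which is larger than $r_+$. By \eqref{ext}, $r$ is a good coordinate on the part of $\Sigma_0$ between $r_1$ and infinity. On this part we will control both the negative values of the mass and the size of $\phi$.

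Let $\mu_\Sigma=r^d(k^2-p^2)$ be the mass function of the slice, so that $r_s^2=f_0-\mu_\Sigma/r^n$. As in \cite{FD}, we use it together with $\mu$. We claim that wherever $s>s_0$ and $p>0$,
\be
\mu\ge\mu_\Sigma\ge-\frac d2\,r^d|\phi|^2 .
\label{inner}
\ee
The first inequality is $r_s^2\ge f$. For the second, put $\cN=\mu_\Sigma+\frac d2r^d|\phi|^2$. If $\cN<0$ and $p>0$, then $p>1$. Equation \eqref{ham} gives $(\mu_\Sigma)_s\ge r^dp\,(|\phi_s|^2+U)$, and so
\be
\cN_s\ge r^d\Big[p|\phi_s|^2+\frac{d^2}4\,p|\phi|^2+d\,\phi\cdot\phi_s\Big]\ge r^d\Big|\phi_s+\frac d2\phi\Big|^2\ge0 .
\ee
Going inward from such a point, $\cN$ would stay below a negative constant and $p$ would stay above one. This is impossible, since at $s_0$ either $\cN\to0$ or $p=0$.

Next consider $\cM_0=\mu+\frac d2(r^d-r_+^d)|\phi|^2$, which tends to $M$ at infinity. From \eqref{dmu}, \eqref{ext} and \eqref{fM},
\be
\cM_0'\ge r^{d-1}\Big[\chi\Big|r\phi'+\frac d2\phi\Big|^2+\Big(1-\frac{r_+^n}{r^n}\Big)|\phi'|^2\Big].
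\ee
We integrate this from $r_1$ to infinity and use \eqref{inner} at $r_1$. With $X=\int_{r_1}^\infty r^{d-1}|\phi'|^2dr$, the outcome is
\be
\Big(1-\frac{r_+^n}{3M}\Big)X\le M+\frac d2\,r_+^d\,|\phi(r_1)|^2 .
\ee
In particular $X$ is finite. The Cauchy-Schwarz inequality gives $|\phi(r_1)|^2\le X/(nr_1^n)=X/(3nM)$. Using $d\le3n$ and $r_+^n+r_+^d=M$, we obtain $X\le2M$. An integration by parts, in which the boundary term at $r_1$ has a favorable sign, then gives the Hardy inequality
\be
\int_{r_1}^\infty r^{n-1}|\phi|^2dr\le\frac4{n^2}X\le\frac{8M}{n^2}.
\label{hardy}
\ee

We choose $\tilde r=0$ on all of $\Sigma_0$ inside the sphere at $r_1$. Outside it we set $\frac d{ds}\alpha(\tilde r)=\min\big(\frac d{ds}\alpha(r),\,r^n\big)$. This satisfies \eqref{contract}, and
\be
\alpha(R)-\alpha(\tilde r(s_R))=\alpha(r_1)+\int_{r_1}^R\max\Big(\frac{r^n}{\sqrt{f_0}}-\frac{r^n}{r_s},\,0\Big)dr .
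\ee
The first term is at most $r_1^n/n=3M/n$. By the convexity of $z^{-1/2}$ and \eqref{inner},
\be
\frac{r^n}{\sqrt{f_0}}-\frac{r^n}{r_s}\le-\frac{\mu_\Sigma}{2f_0^{3/2}}\le\frac d4\,r^{n-1}|\phi|^2 .
\ee
By \eqref{hardy} the integral is then at most $2dM/n^2$. We substitute the sum into \eqref{compare}.

\begin{result}
If $U\ge-d^2|\phi|^2/4$ and there is an admissible slice at time $t$, then for every region
\be
\Delta S_A(t)\ge-\frac{5d-6}{(d-2)^2}\,\frac{M|\partial A|}{4G}.
\label{lower2}
\ee
\end{result}

Together with Result 1 this proves \eqref{main}.

\section{Examples}

\subsection{HEE in AdS-Schwarzschild}

Let us verify that the right-hand side of \eqref{upper} is finite. The vacuum minimizer has area at most $\text{vol}(S^{d-1})\varrho^{d-1}$ inside any radius $\varrho$, since that part of it could be replaced by a portion of the sphere $r=\varrho$. Making this replacement at $\varrho=2r_+$ gives a competitor for $\cA^M_R$. Outside this radius, the area element of $g_M$ exceeds that of $g_0$ by a factor of at most $\sqrt{f_0/f_M}=1+O(r^{-d})$. The area growth bound makes the integral of $r^{-d}$ converge, uniformly in $R$. Hence $\cA^M_R-\cA^0_R$ is bounded above by a constant depending only on $M$ and $d$.

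It follows from \eqref{main} that $\cA_R-\cA_R^0$ stays bounded as $R\to\infty$. All power-law and logarithmic divergences are thus those of the vacuum, for any region and at any amplitude. This extends the first-order observation of \cite{KimLee}. It agrees with the analysis of state-dependent divergences in \cite{MarolfWall}, and adds explicit bounds on the finite remainder which are uniform in time.

For a cap with $\cot\theta_0>r_+$ we can be more explicit. The vacuum surface then lies outside the horizon, and we may apply \eqref{cap} with $\mu=M$. Since $f_M/f_0$ increases with $r$,
\be
\Delta S^{\rm Sch}_A(M)\le\frac{M|\partial A|}{8G}\,\frac{J(\theta_0)}{1-M\sin^2\theta_0\tan^{n}\theta_0},\qquad
J(\theta_0)=\int_{r_0}^\infty\frac{q^{d-1}}{f_0^{3/2}}\,dr .
\label{schcap}
\ee
For small caps $J=\theta_0^2/(d+1)+O(\theta_0^4)$, and for $d=3$ one has exactly $J=\tan^2(\theta_0/2)$.

\subsection{HEE in scalar shell backgrounds}

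We now show that Result 2 is sharp. Take one scalar with $U=m^2\phi^2+O(\phi^3)$ and $m^2\ge-d^2/4$, and no other matter. Fix a cap and a mass $M>0$. Since the states below are pure, we may assume $\theta_0\le\pi/2$.

We choose time-symmetric initial data with a regular center and
\be
\phi=\varepsilon L^{-d/2}\eta(r/L),
\ee
where $\eta(y)$ is smooth, nonzero and compactly supported in $y>1$. This is a shell at a large radius $L$. The only constraint is $\mu'=r^{d-1}(f\phi'^2+U)$ with $\mu(0)=0$. In terms of $y=r/L$ it reads
\be
\frac{d\mu}{dy}=\varepsilon^2y^{d-1}\Big[\Big(y^2+\frac1{L^2}-\frac{\mu}{L^dy^n}\Big)\eta_y^2+m^2\eta^2+O(L^{-d/2})\Big].
\ee
As $L\to\infty$ with $\varepsilon$ bounded, the solution converges uniformly to $\varepsilon^2\mu_*(y)$, where
\be
\mu_*(y)=\int_0^y y^{d-1}\big(y^2\eta_y^2+m^2\eta^2\big)dy .
\ee
In particular $f>0$ for large $L$, and $f/f_0\to1$ uniformly. An integration by parts shows that
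\be
\mu_*(\infty)=\int y^{d-1}\Big[\Big(y\eta_y+\frac d2\eta\Big)^2+\Big(m^2+\frac{d^2}4\Big)\eta^2\Big]dy>0 .
\ee
By continuity we can therefore choose $\varepsilon$ so that the mass is exactly $M$, and then $\varepsilon^2\to M/\mu_*(\infty)$.

The entropy at the initial time depends only on the Cauchy development of these data. By time-reflection symmetry it is given by the least area on the initial slice \cite{Wall,GMW}, and so it is bounded by \eqref{cap}. We have $\mu=0$ for $r<L$, and dominated convergence gives
\be
\limsup_{L\to\infty}L^2\Delta S_A\le\frac{|\partial A|}{8G}\,\frac M{\mu_*(\infty)}\int_1^\infty\frac{\mu_*(y)}{y^3}\,dy .
\ee
We integrate by parts and substitute $\eta=y^{-n/2}\psi(\xi)$ with $\xi=\log y$:
\be
\int_1^\infty\frac{\mu_*}{y^3}\,dy=\frac12\int y^{n-1}\big(y^2\eta_y^2+m^2\eta^2\big)dy
=\frac12\int\Big[\psi_\xi^2+\Big(m^2+\frac{n^2}4\Big)\psi^2\Big]d\xi .
\label{form}
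\ee
If $m^2<-n^2/4$, this is negative for a sufficiently wide profile $\psi$. For any $m^2$, the upper bound on $\Delta S_A$ tends to zero as $L\to\infty$.

\begin{result}
If $-d^2/4\le m^2<-(d-2)^2/4$, then for every cap and every $M>0$ there are smooth, time-symmetric, spherically symmetric data of mass $M$ with $\Delta S_A<0$. If instead the potential satisfies \eqref{condII}, then the infimum of $\Delta S_A$ over states of mass $M$ with an admissible slice is zero.
\end{result}

The scalar in these data has compact support, so the negative sign is not an effect of boundary conditions, as it is in \cite{Gentle}. The threshold is listed for several dimensions in Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{c|c|c|c}
 & BF bound on $m^2$ & threshold for $m^2$ & threshold for $\Delta$\\
\hline\hline
$AdS_4$ & $-9/4$ & $-1/4$ & $3/2+\sqrt2$\\
\hline
$AdS_5$ & $-4$ & $-1$ & $2+\sqrt3$\\
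\hline
$AdS_6$ & $-25/4$ & $-9/4$ & $9/2$\\
\hline
$AdS_7$ & $-9$ & $-4$ & $3+\sqrt5$\\
\hline
\end{tabular}
\caption{At or above the threshold, the vacuum minimizes HEE among spherically symmetric states.}
\label{tab}
\end{table}

\subsection{HEE in time-periodic backgrounds}

The solutions considered in \cite{Maliborski,Kim,KimLee} have the form
\be
ds^2=\frac1{\cos^2x}\Big(-Fe^{-2\delta}dt^2+F^{-1}dx^2+\sin^2x\,d\Omega_{d-1}^2\Big),
\ee
with $F(t,x)>0$ and a regular center. The slices of constant $t$ are polar, because $r=\tan x$ does not depend on time. Our bounds therefore apply to every solution of this form, periodic or not. For a massless scalar we get
\be
0\le\Delta S_A(t)\le\Delta S_A^{\rm Sch}(M)
\ee
for all regions. The entropy can oscillate, but it never overshoots the black hole value. For bouncing shells, its maxima were found numerically to coincide with that value \cite{daSilva}.

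The other cases studied in \cite{KimLee} are $\Delta=3$ and $\Delta=2$ in $AdS_5$. Both obey \eqref{main}, and both lie below the threshold $2+\sqrt3$. For $\Delta=3$ the lowest mode was found there to have positive $\Delta S_A$. Result 4 shows that this sign does not persist for other states of the same theory.

For $\Delta=2$ the lowest mode already displays both signs. Take $\phi=\varepsilon\cos(2t)/f_0$. At order $\varepsilon^2$ the constraint is $\mu'=r^3(\dot\phi^2/f_0+f_0\phi'^2-4\phi^2)$, which gives
\be
\mu=-\varepsilon^2\sin^4x\,\cos4t,\qquad M=\lim_{r\to\infty}\big(\mu+2r^4\phi^2\big)=\varepsilon^2 .
\ee
At this order the entropy is obtained by evaluating the metric perturbation on the unperturbed extremal surface. Thus \eqref{cap} holds with equality, and
\be
\Delta S_A=-\frac{\pi M}{10G}\,\sin^4\theta_0\,\cos4t+O(M^2).
\label{delta2}
\ee
A purely oscillating term with this dependence on $\theta_0$ also appears in \cite{KimLee}.

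\section{Entanglement Temperature}

The boundary energy density of a spherically symmetric state is uniform. The energy in $A$ above the vacuum is therefore
\be
\Delta E_A=\frac{(d-1)\,M|A|}{16\pi G}.
\ee
Following \cite{Bhattacharya} we define $1/T_{\rm ent}=\Delta S_A/\Delta E_A$, but we do not require the region or the excitation to be small.

\subsection{AdS-Schwarzschild black hole}

For a cap with $\cot\theta_0>r_+$, equation \eqref{schcap} gives
\be
\frac1{T^{\rm Sch}_{\rm ent}}\le\frac{2\pi|\partial A|}{(d-1)|A|}\,\frac{J(\theta_0)}{1-M\sin^2\theta_0\tan^n\theta_0}
=\frac{2\pi\theta_0}{d+1}\Big[1+O(\theta_0^2)\Big],
\label{Tsch}
\ee
and the inequality is saturated as $M\to0$. The leading coefficient is the universal one of \cite{Bhattacharya}. For $d=4$ it equals $2\pi/5$, which is half of the value quoted in \cite{KimLee}.

\subsection{AdS-scalar systems}

All states of the same mass have the same $\Delta E_A$. In any theory satisfying \eqref{condI}, Result 1 therefore gives the sharp bound
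\be
\frac1{T_{\rm ent}(t)}\le\frac1{T^{\rm Sch}_{\rm ent}}
\label{Tbound}
\ee
for every region and at all times. In particular the explicit estimate \eqref{Tsch} holds for every spherically symmetric state of mass $M$, whatever the length scales on which the bulk fields vary.

There is no corresponding equality for a fixed region. If \eqref{condII} holds, $1/T_{\rm ent}$ is non-negative, and the shells of Sec.~III\,B make it arbitrarily small for any given cap and mass. Below the threshold they make it negative.

At the BF bound even the small-cap limit depends on the state. From \eqref{delta2}, at leading order in $M$ and $\theta_0$,
\be
\frac1{T_{\rm ent}}=-\frac{2\pi}5\,\theta_0\cos4t .
\ee
This reaches the bound \eqref{Tbound} at the moments when $\phi$ vanishes. The reason is that the scalar contributes to the entropy at order $\theta_0^{2\Delta}$, which competes with the energy term when $\Delta=d/2$ \cite{Blanco,CGM,Speranza}. Hence, when the conserved energy \eqref{mass} is used, the universality reported in \cite{KimLee} does not extend to $\Delta=2$, while the inequality \eqref{Tbound} does.

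\section{Discussions}

We have bounded HEE in spherically symmetric, time-dependent spacetimes without solving for the extremal surface and without expanding in the amplitude. The upper bound comes from a map of the black hole exterior into an arbitrary slice which does not increase lengths. The lower bounds come from a map of one admissible slice into pure AdS which does not increase areas. For free scalars satisfying \eqref{threshold}, the entropy of a cap at fixed mass lies between the vacuum and black hole values, and neither end of this interval can be improved.

The threshold has a simple interpretation. The BF bound expresses the positivity of the total energy, an integral over the whole slice weighted by the redshift factor. The entropy weighs the same energy density with two fewer powers of $r$ at large radius, as \eqref{form} shows. The relevant Hardy constant is then $(d-2)^2/4$, the bottom of the spectrum of the Laplacian on the vacuum surface $H^{d-1}$. Result 2 says that gravitational back-reaction does not move this threshold.

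Several questions remain open. We have not tried to optimize the constant in \eqref{lower2}. We do not know whether \eqref{condII} is necessary for \eqref{lower} in interacting theories, beyond the mass condition established here. It would also be interesting to know whether the bounds survive without spherical symmetry, after averaging the entropy over rotations of the region.

\end{document}
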